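\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,titlesec}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\titleformat*{\section}{\large\scshape\centering}
\titleformat*{\subsection}{\scshape\centering}

\title{Swapping Two Test Results:\\ A Short Proof of the Dilation Criterion\\ for Diagnostic Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
A diagnostic test induces dilation if each of its results turns the probability of illness into a larger set of probabilities that contains it. \citet{OZ} prove that this happens exactly when the reference used to evaluate the test is imperfect and the data allow the test to be independent of the illness. This note gives a shorter proof that computes no bounds on test performance: start from a population in which the test is uninformative, and swap the results of two small groups of patients. The proof also weakens their full-support assumption to the requirement that the test is not constant, which cannot be dropped. A union bound and a single uniform random variable then give their observable form of the criterion.
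\end{abstract}

\section{Introduction}

When beliefs are described by a set of probabilities, an observation can enlarge the set no matter how it turns out. \citet{SW} call this \textit{dilation}. \citet{OZ}, henceforth OZ, show that it can result from the usual way of evaluating a diagnostic test, which is to compare it with a reference test that itself makes errors. Their Theorem~1 says that a test induces dilation if and only if the reference is imperfect and some sensitivity--specificity pair compatible with the study sums to one. Their statistical procedure and their application both rest on this theorem.

OZ prove it from the closed-form identified set of \citet{Obr}. They rewrite the difference between its endpoints through an identity for minima and maxima, check that the whole segment stays in the unit square, determine when its width is positive, and show that it crosses the antidiagonal at most once. To my knowledge, theirs is the only proof in the literature.

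This note replaces that calculation with one swap. Take a population that fits the study and in which the test is independent of health. If the reference is neither perfect nor useless, there must be a sick and a healthy patient with equal reference results and different test results. Exchanging their test results changes nothing that the study reveals, yet it breaks independence. The study is therefore compatible with both an uninformative and an informative test, which is dilation. The argument needs no formula for the identified set and permits empty cells in the observed distribution.

The same viewpoint shortens the passage to observable inequalities, which is Proposition~3 of OZ. There, the two endpoints are expanded into eight inequalities, and six are shown to be redundant. Here, the two that matter are instances of one union bound, and one construction shows that they suffice.

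The closest work besides OZ is \citet{Zie}, who characterizes dilation for a reference with perfect specificity by means of copula bounds. The opening use of Bayes' rule below is the same as in Proposition~2 of OZ, and the role of independence in dilation goes back to \citet{SW}. The tools are also known. Swaps that preserve margins are the basic moves for contingency tables \citep{DS,Dob}. The uniform variable is the quantile signal of \citet{SY}; see also \citet{HST}. The union bounds are among the triangle inequalities for three binary variables \citep{SZ,Hal}. The contribution is their use to simplify and extend the criterion. No proof below relies on a result from these papers.

Section~\ref{sect:setting} fixes notation. Section~\ref{sect:main} states the theorem and explains the swap. Section~\ref{sect:inference} gives the observable form and its use for testing, and Section~\ref{sect:examples} works through two examples. Appendix~\ref{app:formula} confirms that the identified set is the one displayed by OZ. The proofs are in Appendix~\ref{app:proofs}.

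\section{Setting}\label{sect:setting}

The model is that of OZ. A patient has an index test result $t$, a reference test result $r$, and an unobserved health status $y$, each in $\{0,1\}$. Their distribution in the study population is $P$. The study identifies $p_{jk}:=P(t=j,r=k)$, with margins $p_{j\cdot}:=P(t=j)$ and $p_{\cdot k}:=P(r=k)$. The performance of the reference is $s=(s_0,s_1)$, where $s_j:=P(r=j\mid y=j)$.

\begin{assumption}[Reference Performance]\label{as:ref}
The pair $s$ is known, and $s_0+s_1>1$.
\end{assumption}

\begin{assumption}[Bounded Prevalence]\label{as:prev}
The prevalence $\rho:=P(y=1)$ lies in $(0,1)$.
\end{assumption}

The identity
\begin{equation}\label{eq:margin}
p_{\cdot1}=\rho s_1+(1-\rho)(1-s_0)
\end{equation}
determines $\rho$, and with it $P(r,y)$. Call a distribution $\mu$ of $(t,r,y)$ a \textit{completion} if it has the two known margins $P(t,r)$ and $P(r,y)$. The true distribution $P$ is one. A completion gives the index test specificity $\theta_0(\mu):=\mu(t=0\mid y=0)$ and sensitivity $\theta_1(\mu):=\mu(t=1\mid y=1)$. The sharp identified set is
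\begin{equation}\label{eq:Theta}
\Theta_P(s):=\bigl\{(\theta_0(\mu),\theta_1(\mu)):\mu\text{ is a completion}\bigr\}.
\end{equation}
A completion is \textit{uninformative} if it makes $t$ and $y$ independent, that is, if $\theta_1(\mu)=1-\theta_0(\mu)$. Otherwise it is \textit{informative}.

\subsection{Updating and Dilation}

Given $\theta=(\theta_0,\theta_1)$, Bayes' rule turns a pre-test probability $\pi\in(0,1)$ into
\[
v_1(\theta;\pi):=\frac{\theta_1\pi}{\theta_1\pi+(1-\theta_0)(1-\pi)},
\qquad
v_0(\theta;\pi):=\frac{(1-\theta_1)\pi}{(1-\theta_1)\pi+\theta_0(1-\pi)}
\]
after a positive and a negative result. A denominator can vanish only if $\theta_0+\theta_1=1$, and then $v_j(\theta;\pi):=\pi$. Write $V_j(\pi):=\{v_j(\theta;\pi):\theta\in\Theta_P(s)\}$.

\begin{definition}
The test $t$ is \emph{dilation-inducing} when $\{\pi\}\subsetneq V_j(\pi)$ for both results $j$ and every $\pi\in(0,1)$.
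\end{definition}

\section{Why Does One Swap Suffice?}\label{sect:main}

OZ require all four $p_{jk}$ to be positive. Only the following consequence is needed.

\begin{assumption}[Nonconstant Index Test]\label{as:nonconstant}
$0<P(t=1)<1$.
\end{assumption}

\begin{theorem}\label{th:main}
Under Assumptions \ref{as:ref}--\ref{as:nonconstant}, $t$ is dilation-inducing if and only if (i) $s\neq(1,1)$ and (ii) $\theta_0+\theta_1=1$ for some $\theta\in\Theta_P(s)$.
\end{theorem}

This contains Theorem~1 of OZ. Their random-sampling assumption plays no part in it, since the statement concerns the population.

The task is to turn an uninformative completion into an informative one. Sort patients into a $2\times2$ table with rows $t$ and columns $y$. By independence, every cell is occupied. A swap calls for two patients in diagonally opposite cells with the same value of $r$. There are only four ways to assign $r$ so that no such pair exists:
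\[
\underset{\textstyle r=t}{\begin{pmatrix}0&0\\1&1\end{pmatrix}}
\qquad
\underset{\textstyle r=1-t}{\begin{pmatrix}1&1\\0&0\end{pmatrix}}
\qquad
\underset{\textstyle r=y}{\begin{pmatrix}0&1\\0&1\end{pmatrix}}
\qquad
\underset{\textstyle r=1-y}{\begin{pmatrix}1&0\\1&0\end{pmatrix}}.
\]
The reference is useless in the first two, perfect in the third, and always wrong in the fourth.

\begin{remark}
Assumption \ref{as:nonconstant} cannot be relaxed. If $t$ is constant, every completion is uninformative. Then (ii) holds, but there is no dilation even when $s\neq(1,1)$.
\end{remark}

\section{Statistical Inference}\label{sect:inference}

To test for dilation, one needs condition (ii) in terms of observables. A patient with $t=j$ and $r=1$ is either sick or a false positive of the reference. Under independence this bounds $p_{j1}$, and there is no other restriction.

\begin{proposition}\label{prop:gaps}
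Under Assumptions \ref{as:ref} and \ref{as:prev}, condition (ii) of Theorem~\ref{th:main} is equivalent to
\begin{equation}\label{eq:gaps}
p_{j1}\le \rho\,p_{j\cdot}+(1-\rho)(1-s_0)\qquad\text{for }j=0,1.
\end{equation}
The pair $\theta$ in (ii) can only be $(p_{0\cdot},p_{1\cdot})$.
\end{proposition}

By \eqref{eq:margin}, the slacks in \eqref{eq:gaps} for $j=0$ and $j=1$ equal
\[
g_L=p_{11}-\rho(p_{1\cdot}+s_1-1)
\qquad\text{and}\qquad
g_U=p_{01}-\rho(s_1-p_{1\cdot}).
\]
These are the two gaps of OZ. Theorem~\ref{th:main} and Proposition~\ref{prop:gaps} thus yield the criterion in their Proposition~3 without full support: a nonconstant test with an imperfect reference is dilation-inducing exactly when $g_L\ge0$ and $g_U\ge0$.

OZ test this null by the method of \citet{BB}. I include its validity for completeness and claim no novelty for it. Let $N$ be the vector of the four cell counts in $n$ independent draws from $p=(p_{jk})$. Fix a null set $\mathcal P_0$ of such distributions, a real statistic $H$, and $\beta\in(0,1)$. Let $C_N$ be a confidence set with $P_p(p\notin C_N)\le\beta$ for all $p\in\mathcal P_0$. For a count vector $x$, put
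\[
G_p(x):=P_p\{H(N)\ge H(x)\},
\qquad
p_{\mathrm{BB}}(x):=\min\Bigl\{1,\ \beta+\sup_{p\in C_x\cap\mathcal P_0}G_p(x)\Bigr\},
\]
where an empty supremum is zero.

\begin{theorem}[Berger and Boos]\label{th:BB}
For all $n$, $p\in\mathcal P_0$ and $\gamma\in[0,1]$,
\[
P_p\{p_{\mathrm{BB}}(N)\le\gamma\}\le\gamma.
\]
\end{theorem}

Theorem~2 of OZ is the case in which $\mathcal P_0$ consists of the dilation-inducing distributions with full support and $H$ is a positive multiple of $\max\{0,-\widehat g_L,-\widehat g_U\}$, with hats denoting sample analogues.

\section{Two Examples}\label{sect:examples}

Let $s_0=1$ and $p_{\cdot1}<s_1<1$. Then $\rho=p_{\cdot1}/s_1$, and \eqref{eq:gaps} reads
\[
s_1\,P(t=j\mid r=1)\le P(t=j)\qquad\text{for }j=0,1.
\]
The comparison for $j=1$ already appears in \citet{Zie}.

First, take the chest CT counts of \citet{Ai} analyzed by OZ, namely $(N_{00},N_{01},N_{10},N_{11})=(105,21,308,580)$, and treat their frequencies as the population. The inequality for $j=0$ always holds. Hence there is dilation exactly when
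\[
s_1\le\frac{888/1014}{580/601}\approx0.907,
\]
in agreement with the finding of OZ at $s_1=0.9$.

Second, let $(p_{00},p_{01},p_{10},p_{11})=(0.2,0,0.5,0.3)$ and $s_1=0.75$. The index test detects every reference-positive patient, so full support fails. The inequalities read $0\le0.2$ and $0.75\le0.8$. This test is dilation-inducing although its apparent sensitivity is $100\%$.

\section{Conclusion}

The criterion of OZ does not depend on knowing where the identified set ends. Once a study is compatible with a nonconstant test being uninformative, an imperfect reference always leaves room for a swap that makes the test informative. Whether the study is compatible in this way is decided by a union bound for each test result.

\appendix

\section{The Identified Set in Closed Form}\label{app:formula}

OZ quote the sharp identified set from \citet[Proposition~1]{Obr} as a formula. The proofs here do not use it, but the following Fr\'echet-bound argument, which is Obradovi\'c's, confirms that it describes \eqref{eq:Theta}.

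Let $m_{kl}:=P(r=k,y=l)$ and $x_k:=\mu(t=1,r=k,y=1)$. The margins force the other three masses with $r=k$ to be $p_{1k}-x_k$, $m_{k1}-x_k$ and $m_{k0}-p_{1k}+x_k$. Completions therefore correspond to the pairs $(x_0,x_1)$ with $\max\{0,p_{1k}-m_{k0}\}\le x_k\le\min\{p_{1k},m_{k1}\}$. Both intervals are nonempty because $P$ is a completion. Since $\rho\theta_1=x_0+x_1$, and total probability then fixes $\theta_0$, the set \eqref{eq:Theta} consists of the $\theta\in[0,1]^2$ with
\begin{gather*}
\sum_{k=0}^1\max\{0,p_{1k}-m_{k0}\}\le\rho\theta_1\le\sum_{k=0}^1\min\{p_{1k},m_{k1}\},\\
p_{1\cdot}=\rho\theta_1+(1-\rho)(1-\theta_0).
\end{gather*}
These are equations (4)--(6) of OZ.

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Clearing the denominator shows that $v_j(\theta;\pi)=\pi$ if and only if $\theta_0+\theta_1=1$. So $t$ is dilation-inducing if and only if there are both an uninformative and an informative completion. The former exists exactly when (ii) holds. If $s=(1,1)$, then $y=r$ and there is only one completion. Hence (i) and (ii) are necessary.

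Conversely, assume (i), so that $1<s_0+s_1<2$, and let $\mu$ be uninformative. Under $\mu$, the variables $t$ and $y$ are independent and nonconstant, so all four $(t,y)$-cells have positive mass. Some two diagonally opposite cells share a value of $r$. Otherwise the binary variable $r$ would be almost surely constant on each cell and would differ between opposite cells, making it one of $t$, $1-t$, $y$, $1-y$. These give $s_0+s_1=1,1,2,0$ respectively, a contradiction.

Thus, for some $j,k$ and some $\varepsilon>0$, the points $(t,r,y)=(j,k,1)$ and $(1-j,k,0)$ each have mass at least $\varepsilon$. Flip $t$ on mass $\varepsilon$ at each of them. This preserves the $(t,r)$- and $(r,y)$-margins, so the result is a completion. It moves the probability of $\{t=1,y=1\}$ from $p_{1\cdot}\rho$ to $p_{1\cdot}\rho\pm\varepsilon$, so this completion is informative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gaps}]
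An uninformative completion has $\theta_j=p_{j\cdot}$. It also yields \eqref{eq:gaps}, because
\[
\{t=j,r=1\}\subseteq\{t=j,y=1\}\cup\{r=1,y=0\}.
\]

Conversely, assume \eqref{eq:gaps}, and put $\sigma_0:=1-s_0$ and $\sigma_1:=s_1$, so that $\sigma_0<\sigma_1$. Draw $y$ with prevalence $\rho$ and, independently, $U$ uniform on $[0,1]$. Let $r=1$ exactly when $U\le\sigma_y$. For fixed $j$, let $t=j$ exactly when $U\le p_{j\cdot}$, and call the resulting distribution $\mu_j$. Both $\mu_0$ and $\mu_1$ have $(r,y)$-margin $P(r,y)$ and $(t,y)$-margin $P(t)P(y)$, and so does every mixture of them. Moreover,
\[
\mu_j(t=j,r=1)=
\begin{cases}
p_{j\cdot}&\text{if }p_{j\cdot}\le\sigma_0,\\
\rho\,p_{j\cdot}+(1-\rho)\sigma_0&\text{if }\sigma_0<p_{j\cdot}<\sigma_1,\\
p_{\cdot1}&\text{if }\sigma_1\le p_{j\cdot}.
\end{cases}
\]
Each value is at least $p_{j1}$, the middle one by \eqref{eq:gaps}. Hence
\[
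\mu_0(t=1,r=1)\le p_{\cdot1}-p_{01}=p_{11}\le\mu_1(t=1,r=1),
\]
and some mixture gives $\{t=1,r=1\}$ mass exactly $p_{11}$. A $2\times2$ table is determined by its margins and one entry, so this mixture has $(t,r)$-margin $P(t,r)$. It is an uninformative completion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:BB}]
Since $p_{\mathrm{BB}}\ge\beta$, only $\beta\le\gamma<1$ needs proof. Let $A$ be the finite set of count vectors $x$ with $p\in C_x$ and $p_{\mathrm{BB}}(x)\le\gamma$. If $A$ is nonempty and $x^*$ minimizes $H$ on $A$, then
\[
P_p(N\in A)\le G_p(x^*)\le p_{\mathrm{BB}}(x^*)-\beta\le\gamma-\beta.
\]
The resulting bound also holds if $A$ is empty. Adding $P_p(p\notin C_N)\le\beta$ gives the claim.
\end{proof}

\end{document}
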